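\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\coh}{\operatorname{coh}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vw}{\vec{\omega}}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[Kummer covers and weighted projective lines]{Kummer covers and equivariantization of weighted projective lines}
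\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16W50, 14A22, 14H30, 14H52}
\keywords{Weighted projective line, weighted projective curve, equivariantization, Kummer cover, graded sheaf}

\begin{abstract}
Dong, Ruan and Zhang proved that equivariantizing the coherent sheaves on a weighted projective line by a finite group of degree shifts gives the coherent sheaves on a weighted projective curve. They also obtained a trichotomy and classified the domestic and tubular cases. We give a short direct proof of their whole theorem. The curve is an explicit Kummer cover of the line, and the equivalence is a change of grading. No structure theory of hereditary categories, orders or stacks is used. The computation also corrects one row of the tubular classification.
\end{abstract}

\maketitle

\section{Introduction}

A weighted projective line in the sense of Geigle and Lenzing \cite{GL} is the projective line with a structure sheaf graded by an abelian group of rank one. Its coherent sheaves are the graded modules, and the grading group acts on them by shifting degrees. This paper concerns the sheaves that are equivariant for a finite group of such shifts.

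Throughout, $\kk$ is an algebraically closed field of characteristic zero. Let $\bX=\PP(\bp;\boldsymbol\lambda)$ be the weighted projective line with weights $\bp=(p_1,\dots,p_t)$ at distinct points $\lambda_1=\infty$, $\lambda_2=0$, $\lambda_3=1,\dots,\lambda_t$. Its \emph{string group} $\LL$ has generators $\vx_1,\dots,\vx_t$ and relations $p_1\vx_1=\dots=p_t\vx_t=:\vc$. We write $t\LL$ for the torsion subgroup and put $\vw=(t-2)\vc-\sum_j\vx_j$. One calls $\bX$ \emph{domestic}, \emph{tubular} or \emph{wild} when $\chi_\bX=2-\sum_j(1-1/p_j)$ is positive, zero or negative.

The equivariant category $(\coh\bX)^H$, for $H\le t\LL$, was first studied for tubular $\bX$. The group $H=\ZZ\vw$ leads to an elliptic curve \cite{GL,CCZ}, and its proper subgroups lead to tubular lines \cite{CC}. Chen, Lin, Ruan and Zhang \cite{CLRZ} treated the groups $H$ that lead to weighted projective lines. The case $H=t\LL$ appears, in graded form, as Lenzing's twisted companion curve \cite{Le2}. The general result is due to Dong, Ruan and Zhang \cite[Theorem 1.1]{DRZ}.

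\begin{thm}\label{main}
For every finite subgroup $H$ of $\LL$ there are a weighted projective curve $\bY=\YY(\mathbf q;\boldsymbol\mu)$ and a $\kk$-linear equivalence
\begin{equation}\label{equiv}
(\coh\bX)^H\simeq\coh\bY
\end{equation}
with the following properties.
\begin{itemize}
\item[(1)] $\bX$ is domestic if and only if $\bY$ is a domestic weighted projective line.
\item[(2)] $\bX$ is tubular if and only if $\bY$ is a tubular weighted projective line or an elliptic curve without weights. In this case $\bY$ is an elliptic curve exactly when $\vw\in H$.
\item[(3)] $\bX$ is wild if and only if $\bY$ is none of these.
\end{itemize}
For domestic and tubular $\bX$, Tables \ref{dom} and \ref{tub} list all $H\neq0$ and the resulting $\bY$.
\end{thm}

In the tables, weights equal to $1$ are to be deleted, and $i,j,k,l$ are distinct indices. The elliptic curve $\EE(\lambda)$ is given by $y^2=x(x-1)(x-\lambda)$, and $\zeta^2-\zeta+1=0$. The numbers $\nu_{ij}=\nu_{ji}$ are
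\begin{gather*}
\nu_{12}=\nu_{34}=\Big(\frac{\sqrt\lambda+1}{\sqrt\lambda-1}\Big)^2,\qquad
\nu_{13}=\nu_{24}=\Big(\frac{\sqrt{1-\lambda}+1}{\sqrt{1-\lambda}-1}\Big)^2,\\
\nu_{14}=\nu_{23}=\Big(\frac{\sqrt\lambda+\sqrt{\lambda-1}}{\sqrt\lambda-\sqrt{\lambda-1}}\Big)^2 .
\end{gather*}
A parameter $\mu$ of $\bY$ may be replaced by any element of
\[
\Gamma(\mu)=\big\{\mu,\ \tfrac1\mu,\ 1-\mu,\ \tfrac1{1-\mu},\ \tfrac{\mu}{\mu-1},\ \tfrac{\mu-1}{\mu}\big\}.
\]
Finally, $n=|H|$, and $e_j$ is the order of the image of $H$ in the $j$-th factor of $\LL/\ZZ\vc=\prod_j\ZZ/p_j$. In rows with free indices, $(e_1,\dots,e_t)$ is shown for $i=1$, $j=2$, $k=3$.

\begin{table}[ht]
\caption{The domestic case}\label{dom}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$\bX$&$H$&$n$&$(e_1,\dots,e_t)$&$\bY$\\
\hline
$\PP(2,3,3)$&$\langle\vx_2-\vx_3\rangle$&$3$&$(1,3,3)$&$\PP(2,2,2)$\\
\hline
$\PP(2,3,4)$&$\langle\vx_1-2\vx_3\rangle$&$2$&$(2,1,2)$&$\PP(2,3,3)$\\
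\hline
$\PP(2,2,m)$&$\langle\vx_1-\vx_2\rangle$&$2$&$(2,2,1)$&$\PP(m,m)$\\
\hline
$\PP(2,2,2m)$&$\langle\vx_i-m\vx_3\rangle$, $i=1,2$&$2$&$(2,1,2)$&$\PP(2,2,m)$\\
&$\langle\vx_1-\vx_2,\vx_1-m\vx_3\rangle$&$4$&$(2,2,2)$&$\PP(m,m)$\\
\hline
$\PP(mq_1,mq_2)$&$\langle q_1\vx_1-q_2\vx_2\rangle$&$m$&$(m,m)$&$\PP(q_1,q_2)$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The tubular case}\label{tub}
\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\bX$&$H$&$n$&$(e_1,\dots,e_t)$&$\bY$\\
\hline
$\PP(2,2,2,2;\lambda)$&$\langle\vx_i-\vx_j\rangle$&$2$&$(2,2,1,1)$&$\PP(2,2,2,2;\nu_{ij})$\\
&$\langle\vx_i-\vx_j,\vx_i-\vx_k\rangle$&$4$&$(2,2,2,1)$&$\PP(2,2,2,2;\lambda)$\\
&$\langle\vx_i-\vx_j,\vx_k-\vx_l\rangle$&$4$&$\bp$&$\EE(\nu_{ij})\quad(\dagger)$\\
&$\ZZ\vw$;\ \ $t\LL$&$2$; $8$&$\bp$&$\EE(\lambda)$\\
\hline
$\PP(4,4,2)$&$\langle2\vx_i-\vx_3\rangle$, $i=1,2$&$2$&$(2,1,2)$&$\PP(4,4,2)$\\
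&$\ZZ(2\vw)$&$2$&$(2,2,1)$&$\PP(2,2,2,2;-1)$\\
&$\langle\vx_1-\vx_2\rangle$&$4$&$(4,4,1)$&$\PP(2,2,2,2;-1)$\\
&$\langle2\vx_1-\vx_3,2\vx_1-2\vx_2\rangle$&$4$&$(2,2,2)$&$\PP(2,2,2,2;-1)$\\
&$\ZZ\vw$;\ \ $t\LL$&$4$; $8$&$\bp$&$\EE(-1)$\\
\hline
$\PP(6,3,2)$&$\ZZ(3\vw)$&$2$&$(2,1,2)$&$\PP(3,3,3)$\\
&$\ZZ(2\vw)$&$3$&$(3,3,1)$&$\PP(2,2,2,2;\zeta)$\\
&$\ZZ\vw=t\LL$&$6$&$\bp$&$\EE(\zeta)$\\
\hline
$\PP(3,3,3)$&$\langle\vx_i-\vx_j\rangle$&$3$&$(3,3,1)$&$\PP(3,3,3)$\\
&$\ZZ\vw$;\ \ $t\LL$&$3$; $9$&$\bp$&$\EE(\zeta)$\\
\hline
\end{tabular}
\end{table}

Apart from notation, the statement differs from that of \cite{DRZ} only in the row $(\dagger)$, where the arXiv version of \cite{DRZ} has $\EE(\lambda)$. Section \ref{correction} shows that this change is necessary. We deduce the theorem from an explicit description of $\bY$, which includes the formulas of \cite[Proposition 1.2]{DRZ}.

\begin{prop}\label{explicit}
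Let $\pi\colon\YY\to\PP$ be the smooth projective curve whose function field is generated over $\kk(z)$ by the radicals
\[
\prod_{j\ge2}(z-\lambda_j)^{a_j/p_j},\qquad\text{where }\ \sum_{j=1}^t a_j\vx_j\in H .
\]
There are $n/e_j$ points above $\lambda_j$. Give each of them the weight $p_j/e_j$. The resulting weighted projective curve $\bY$ satisfies \eqref{equiv}, and
\[
g_\YY=1-n+\frac n2\sum_{j=1}^t\Big(1-\frac1{e_j}\Big),\qquad \chi_\bY=n\chi_\bX .
\]
\end{prop}

The only earlier proof of the full theorem that we know is the one in \cite{DRZ}. It obtains $\bY$ from the axiomatic characterization of weighted projective curves (compare \cite{RV}), after invoking Serre duality for equivariant categories. It finds the weights from a theorem on skew group algebras of quivers, the genus from the dual group action, and most parameters from \cite{CCZ,CLRZ}. We use none of these results. Here \eqref{equiv} follows from one identity of sheaves, \eqref{key} below, and two formal lemmas on gradings. Beyond the definitions, we need only Kummer theory and textbook facts on algebraic curves.

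The tools themselves are not new. Lemma \ref{coarsen} is the sheaf version of \cite[Proposition 5.2]{CCZ}, which \cite{DRZ} applies to particular elliptic and hyperelliptic curves. Lemma \ref{regrade} is a local form of Dade's theorem on strongly graded rings \cite{Da}; compare \cite[Proposition 6.6]{CCZ}. The description of graded rings by rational divisors follows Demazure \cite{De}, and the link between graded rings and weighted curves is recalled in \cite[Section 6]{El}. Borne and Vistoli \cite{BV} treat parabolic sheaves as graded modules. The identity \eqref{key} is a form of the eigensheaf decomposition of an abelian cover \cite{EV,Pa}. Our contribution is to observe that these suffice for every $H$.

Section 2 proves the two lemmas on gradings, and Section 3 writes the definition of $\coh\bY$ in graded form. Section 4 proves Proposition \ref{explicit} and Theorem \ref{main}. Section 5 discusses hyperelliptic curves and the row $(\dagger)$.

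\section{Group action on graded sheaves}

Let $C$ be a variety, $G$ an abelian group, and $\cA=\bigoplus_{g\in G}\cA_g$ a commutative graded $\cO_C$-algebra with coherent components. We write $\md^G\cA$ for the category of graded $\cA$-modules whose components are coherent over $\cO_C$.

\subsection{Degree-shift action}
A finite subgroup $H\le G$ acts on $\md^G\cA$ by the shifts $M(h)_g=M_{g+h}$. An object of the \emph{equivariant category} $(\md^G\cA)^H$ is a module $M$ with isomorphisms $\alpha_h\colon M\to M(h)$, for $h\in H$, such that $\alpha_{h+h'}=\alpha_{h'}(h)\circ\alpha_h$. Morphisms are the module maps that commute with the $\alpha_h$. Let $\overline\cA$ denote $\cA$ graded by $G/H$, so that $\overline\cA_{g+H}=\bigoplus_{h\in H}\cA_{g+h}$.

\begin{lem}\label{coarsen}
There is an equivalence $(\md^G\cA)^H\simeq\md^{G/H}\overline\cA$.
\end{lem}

\begin{proof}
Given $(M,\alpha)$, the maps $\alpha_h\colon M_g\to M_{g+h}$ form a transitive system of isomorphisms. They therefore identify all components in the coset $g+H$ with one sheaf $N_{g+H}$. Since they commute with the action of $\cA$, the sum $N$ of these sheaves is a graded $\overline\cA$-module. Conversely, given $N$, put $M_g=N_{g+H}$ and $\alpha_h=\mathrm{id}$. These constructions are functorial and mutually quasi-inverse.
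\end{proof}

\subsection{Change of grading group}
Let $\varphi\colon G'\to G$ be a homomorphism of abelian groups. Define a $G'$-graded algebra $\cA^\varphi$ by $(\cA^\varphi)_a=\cA_{\varphi(a)}$, and define $M^\varphi$ in the same way for a module $M$.

\begin{lem}\label{regrade}
Suppose that $C$ is covered by open sets $U$ for which $G$ is generated by $\varphi(G')$ and the degrees of the homogeneous units of $\cA(U)$. Then $M\mapsto M^\varphi$ is an equivalence $\md^G\cA\simeq\md^{G'}\cA^\varphi$. This holds in particular if $\varphi$ is surjective.
\end{lem}

\begin{proof}
The functor commutes with restriction, sheaves and their morphisms glue, and the hypothesis on $U$ passes to its open subsets. So it suffices to give a quasi-inverse over one such $U$.

For each $g\in G$ choose $g'\in G'$ and a homogeneous unit $w_g$ with $g=\varphi(g')+\deg w_g$. For a graded $\cA^\varphi$-module $N$ put $\widetilde N_g=N_{g'}$. Let a section $s$ of $\cA_{h-g}$ act from $\widetilde N_g$ to $\widetilde N_h$ as the section $w_h^{-1}sw_g$ of $(\cA^\varphi)_{h'-g'}$. This makes $\widetilde N$ a graded $\cA$-module. Multiplication by $w_g$ in degree $g$ is a natural isomorphism $\widetilde{M^\varphi}\to M$. Multiplication by $w_{\varphi(a)}\in(\cA^\varphi)_{a-\varphi(a)'}$ in degree $a$ is a natural isomorphism $(\widetilde N)^\varphi\to N$.
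\end{proof}

\section{Weighted projective curves}

A \emph{weighted projective curve} $\bY=\YY(\mathbf q;\boldsymbol\mu)$ consists of a connected smooth projective curve $\YY$, distinct points $\mu_1,\dots,\mu_r$ on it, and integers $q_1,\dots,q_r\ge1$. Its Euler characteristic is
\begin{equation}\label{euler}
\chi_\bY=2-2g_\YY-\sum_{i=1}^r\Big(1-\frac1{q_i}\Big).
\end{equation}

For a divisor $D$ with rational coefficients, let $\cO_\YY(D)$ be the sheaf of rational functions $f$ with $\dv f+D\ge0$. It equals $\cO_\YY(\lfloor D\rfloor)$. Multiplication of functions makes
\[
\cR=\bigoplus_{b\in\ZZ^r}\cO_\YY(\Delta_b),\qquad\text{where }\ \Delta_b=\sum_{i=1}^r\frac{b_i}{q_i}[\mu_i],
\]
a graded algebra, and we have
\begin{equation}\label{defY}
\coh\bY=\md^{\ZZ^r}\cR .
\end{equation}

Let us check that \eqref{defY} restates the definition used in \cite{DRZ}, namely Lenzing's iterated cycle construction \cite[Section 4]{Le1}. Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\ZZ^r$, and work on an open set where each $[\mu_i]$ has an equation $s_i$. Let $T_i$ be the function $1$ in degree $\epsilon_i$, and let $V_i$ be the function $s_i^{-1}$ in degree $q_i\epsilon_i$. If $b_i=l_i+m_iq_i$ with $0\le l_i<q_i$, then $\cR_b$ is freely generated by $\prod_iT_i^{l_i}V_i^{m_i}$. Hence, locally,
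\[
\cR=\cO_\YY[T_1,\dots,T_r,V_1^{\pm1},\dots,V_r^{\pm1}]\big/(T_i^{q_i}-s_iV_i)_{1\le i\le r}.
\]
A graded module is therefore a commutative diagram of coherent sheaves $M_b$ with arrows $T_i\colon M_b\to M_{b+\epsilon_i}$. The diagram is periodic under compatible identifications $M_{b+q_i\epsilon_i}=M_b\otimes\cO_\YY([\mu_i])$, and $T_i^{q_i}$ is the canonical map $M_b\to M_b\otimes\cO_\YY([\mu_i])$. For $r=1$ this is precisely a $q_1$-cycle concentrated at $\mu_1$, and each further coordinate repeats the construction at the next point. Points of weight $1$ may be added or deleted, by Lemma \ref{regrade}, since then $V_i$ is a unit of degree $\epsilon_i$.

\section{Kummer covers and proof of the main results}

After adding points of weight $1$ if necessary, we may assume $t\ge2$.

\subsection{The string group}
For $a\in\ZZ^t$ put
\[
\vec a=\sum_{j=1}^ta_j\vx_j\in\LL,\qquad D_a=\sum_{j=1}^t\frac{a_j}{p_j}[\lambda_j].
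\]
The defining relations of $\LL$ say that $\vec a=0$ if and only if $D_a$ is an integral divisor of degree $0$. Hence $\vec a$ is torsion if and only if $\deg D_a=0$, and reduction modulo $\vc$ gives
\begin{equation}\label{torsion}
t\LL\cong\Big\{(a_j)\in\prod_j\ZZ/p_j\ :\ \sum_j\frac{a_j}{p_j}\in\ZZ\Big\}.
\end{equation}

\subsection{Weighted projective lines}
Write $\PP=\operatorname{Proj}\kk[u,v]$ and $z=v/u$. The coordinate algebra of $\bX$ is
\[
S=\kk[u,v][x_1,\dots,x_t]\big/\big(x_1^{p_1}-u,\ \ x_j^{p_j}-(v-\lambda_ju)\ \ (j\ge2)\big),
\]
graded by $\deg x_j=\vx_j$. It is free over $\kk[u,v]$ on the monomials $\prod_jx_j^{l_j}$ with $0\le l_j<p_j$. The structure sheaf $\cS$ of $\bX$ is the $\LL$-graded $\cO_{\PP}$-algebra with sections $S[f^{-1}]$ on $\{f\ne0\}$, for nonconstant forms $f\in\kk[u,v]$.

By definition \cite{GL}, $\coh\bX$ consists of the coherent graded $\cS$-modules. Since $\cS$ locally has a unit of degree $\vc$ and $\LL/\ZZ\vc$ is finite, this means $\coh\bX=\md^\LL\cS$. In \cite{DRZ} the category is presented as finitely generated graded $S$-modules modulo finite dimensional ones. Sheafification identifies the two presentations \cite[1.8]{GL} and commutes with shifts.

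Let $Q$ be the generic stalk of $\cS$, obtained from $S$ by inverting all nonzero forms in $u,v$. Each $x^a=\prod_jx_j^{a_j}$, for $a\in\ZZ^t$, is a unit of $Q$. Thus $Q_0=\kk(z)$ and $Q_{\vec a}=\kk(z)x^a$. The relations of $S$ give
\begin{equation}\label{principal}
x^a=\prod_{j\ge2}(z-\lambda_j)^{a_j/p_j}\quad\text{and}\quad\dv x^a=D_a\qquad\text{whenever }\vec a=0 .
\end{equation}
Moreover, inside $Q$ we have
\begin{equation}\label{components}
\cS_{\vec a}=\cO_{\PP}(D_a)\,x^a\qquad\text{for all }a\in\ZZ^t .
\end{equation}
Indeed, by \eqref{principal} the right side depends only on $\vec a$. So we may take $a=(l_1+lp_1,l_2,\dots,l_t)$ with $0\le l_j<p_j$. Then both sides equal $\cO_{\PP}(l[\infty])\,u^l\prod_jx_j^{l_j}$, the left side because of the basis of $S$ given above.

\subsection{The Kummer cover}
Put $K=\bigoplus_{h\in H}Q_h$, a $\kk(z)$-algebra of dimension $n$. The character group $H^*$ acts on $K$ by automorphisms, with $\sigma\in H^*$ multiplying $Q_h$ by $\sigma(h)$.

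\begin{lem}\label{kummer}
The algebra $K$ is a field, Galois over $\kk(z)$ with group $H^*$, and it is the function field of the curve $\YY$ in Proposition \ref{explicit}. The cover $\pi$ has ramification index $e_j$ above $\lambda_j$ and is unramified elsewhere. For every $a\in\ZZ^t$,
\begin{equation}\label{key}
\pi_*\cO_\YY(\pi^*D_a)\cdot x^a=\bigoplus_{h\in H}\cS_{\vec a+h}.
\end{equation}
\end{lem}

\begin{proof}
Let $b$ range over the elements of $\ZZ^t$ with $\vec b\in H$. By \eqref{principal}, $x^{nb}$ is an element of $\kk(z)$ with divisor $nD_b$, and $\vec b\mapsto x^{nb}$ defines a homomorphism $H\to\kk(z)^\times/\kk(z)^{\times n}$. It is injective: if $x^{nb}$ is an $n$-th power, then $D_b$ is integral of degree $0$, so $\vec b=0$.

By Kummer theory \cite[VI, \S8]{La}, the $n$-th roots of a finite subgroup $B$ of $\kk(z)^\times/\kk(z)^{\times n}$ generate an extension of degree $|B|$. Every residue field of $K$ is generated by the images of the $x^b$, so it has degree $n$. Hence $K$ is a field, and the $n$ elements of $H^*$ form its Galois group. By \eqref{principal} applied to $nb$, the $x^b$ are the radicals of Proposition \ref{explicit}.

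Let $s$ be a local parameter at a point $\lambda\in\PP$. Units of $\kk[[s]]$ are $n$-th powers. So a completion of $K$ above $\lambda$ is generated over $\kk((s))$ by the powers $s^m$, where $m$ runs over the coefficients of $[\lambda]$ in the $D_b$. Modulo $\ZZ$, these coefficients form the group $\frac1{e_j}\ZZ/\ZZ$ if $\lambda=\lambda_j$, and they vanish at all other points. This gives the ramification indices.

The divisor $\pi^*D_a$ is Galois invariant. So $\pi_*\cO_\YY(\pi^*D_a)$ is stable under $H^*$, and it is the sum of its intersections with the eigenspaces $Q_{\vec b}=\kk(z)x^b$. For $f\in\kk(z)^\times$ we have
\[
\dv_\YY(fx^b)+\pi^*D_a=\pi^*(\dv f+D_{a+b}).
\]
The intersection with $Q_{\vec b}$ is therefore $\cO_{\PP}(D_{a+b})x^b$. Multiplying by $x^a$ and using \eqref{components} gives \eqref{key}.
\end{proof}

\subsection{Proof of Proposition \ref{explicit}}
By Lemma \ref{kummer}, there are $n/e_j$ points above $\lambda_j$. Let $\mu_1,\dots,\mu_r$ be all the points above $\lambda_1,\dots,\lambda_t$, and put $q_i=p_j/e_j$ when $\pi(\mu_i)=\lambda_j$. Let $\cR$ be the corresponding algebra of Section 3. Define
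\begin{align*}
\varphi&\colon\ZZ^t\to\LL/H,&\varphi(a)&=\vec a+H,\\
\psi&\colon\ZZ^t\to\ZZ^r,&\psi(a)_i&=a_j\quad\text{when }\pi(\mu_i)=\lambda_j .
\end{align*}
Then $\pi^*D_a=\Delta_{\psi(a)}$. So \eqref{key} says that multiplication by $x^a$ in degree $a$ is an isomorphism of graded algebras $\pi_*(\cR^\psi)\cong\overline\cS^{\,\varphi}$. Consequently
\[
(\coh\bX)^H\simeq\md^{\LL/H}\overline\cS\simeq\md^{\ZZ^t}\pi_*(\cR^\psi)\simeq\md^{\ZZ^t}\cR^\psi\simeq\md^{\ZZ^r}\cR=\coh\bY .
\]
The first equivalence is Lemma \ref{coarsen}. The second is Lemma \ref{regrade} for the surjection $\varphi$, combined with the isomorphism just found. The third holds because $\pi$ is finite: over an affine open $U\subset\PP$, both sides are the graded $\cR^\psi(\pi^{-1}U)$-modules whose components are finitely generated over $\cO_{\PP}(U)$. The fourth is Lemma \ref{regrade} for $\psi$ and the open sets $U_i=\YY\setminus\{\mu_l:l\ne i\}$. On $U_i$ the function $1$ is a unit in each degree $\epsilon_l$ with $l\neq i$, and these degrees together with $\psi(\ZZ^t)$ generate $\ZZ^r$.

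Finally, the Riemann--Hurwitz formula reads $2-2g_\YY=2n-\sum_j(n-n/e_j)$. This is the stated genus, and it gives
\[
\chi_\bY=2n-\sum_j\Big(n-\frac n{e_j}\Big)-\sum_j\frac n{e_j}\Big(1-\frac{e_j}{p_j}\Big)=n\chi_\bX .
\]
This completes the proof. \qed

\smallskip
The case $H=0$ shows that \eqref{defY} agrees with the Geigle--Lenzing definition when the underlying curve is $\PP$. So the term weighted projective line is unambiguous.

\subsection{Proof of Theorem \ref{main}}
Take $\bY$ as in Proposition \ref{explicit}. We write $\bY_H$ and $\YY_H$ when $H$ varies.

\smallskip
\emph{The trichotomy.}
By \eqref{euler}, $\chi_\bY>0$ exactly when $\bY$ is a domestic line, and $\chi_\bY=0$ exactly when $\bY$ is a tubular line or an elliptic curve without weights. Since $\chi_\bY=n\chi_\bX$, this proves (1), (3) and the first sentence of (2).

Let $\bX$ be tubular, and write $h\in H$ as $\sum_jl_j\vx_j+l\vc$ with $0\le l_j<p_j$. Then $\cS_h\cong\cO_{\PP}(l)$. Since $h$ is torsion,
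\[
-l=\sum_j\frac{l_j}{p_j}\le\sum_j\frac{p_j-1}{p_j}=2,
\]
with equality exactly for $h=\sum_j(p_j-1)\vx_j-2\vc=\vw$. By \eqref{key} with $a=0$, we have $g_\YY=\sum_{h\in H}\dim H^1(\PP,\cS_h)$. This is $1$ if $\vw\in H$ and $0$ otherwise, which proves (2).

\smallskip
\emph{The subgroups and the weights.}
We read off $t\LL$ from \eqref{torsion}. For the type $(p_1,p_2)$ it is cyclic of order $\gcd(p_1,p_2)$. For $(2,2,m)$ it is $\ZZ/2$ if $m$ is odd and $(\ZZ/2)^2$ if $m$ is even. For $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ it has order $3$, $2$, $1$. These are all the domestic types, and Table \ref{dom} lists the nonzero subgroups.

In the four tubular types every $p_j$ divides $p_1$, so $t\LL\cong\prod_{j\ge2}\ZZ/p_j$. The resulting groups
\[
(\ZZ/2)^3,\qquad\ZZ/4\times\ZZ/2,\qquad\ZZ/6,\qquad(\ZZ/3)^2
\]
have $15$, $7$, $3$, $5$ nonzero subgroups, and Table \ref{tub} lists that many distinct ones. In both tables, $n$ and the $e_j$ are read from the generators modulo $\vc$, and the weights are $p_j/e_j$ repeated $n/e_j$ times. A line with at most three weighted points is determined by its weights. So only the parameters in Table \ref{tub} remain.

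\smallskip
\emph{The elliptic curves.}
We use three standard facts \cite[III.1, III.4, III.10]{Si}.
\begin{itemize}
\item[(a)] The double cover of $\PP$ branched at four points with cross-ratio $\mu$ is $\EE(\mu)$. Moreover, $\EE(\mu)\cong\EE(\mu')$ if and only if $\mu'\in\Gamma(\mu)$.
\item[(b)] A nonconstant map between curves of genus one is an isogeny for suitable origins, and its Galois group is isomorphic to its kernel.
\item[(c)] The group of automorphisms fixing a given point has order $4$ for $\EE(-1)$, order $6$ for $\EE(\zeta)$, and order $2$ for all other elliptic curves.
\end{itemize}

Suppose that $\vw\in H$, so that $e_j=p_j$ for all $j$. The stabilizer in $H^*$ of a point above $\lambda_1$ has order $p_1$. By (c), $\YY\cong\EE(-1)$ for the type $(4,4,2)$, and $\YY\cong\EE(\zeta)$ for the types $(6,3,2)$ and $(3,3,3)$. For the type $(2,2,2,2;\lambda)$ there are three cases.

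If $H=\ZZ\vw$, then $K$ is generated over $\kk(z)$ by $\eta=x_2x_3x_4/x_1^3$, and $\eta^2=z(z-1)(z-\lambda)$. So $\YY=\EE(\lambda)$.

If $H=t\LL$, then $\YY_H\to\YY_{\ZZ\vw}=\EE(\lambda)$ has Galois group $(\ZZ/2)^2$. By (b), it is an isogeny with the same kernel as multiplication by $2$ on $\YY_H$. Hence $\EE(\lambda)\cong\YY_H$.

Otherwise $H=\langle\vx_1-\vx_j,\vx_k-\vx_l\rangle$ with $\{j,k,l\}=\{2,3,4\}$. Then $K$ is generated by $\xi=x_j/x_1$ and $\eta=x_kx_l/x_1^2$, which satisfy $z=\xi^2+\lambda_j$ and
\[
\eta^2=(\xi^2-\alpha^2)(\xi^2-\beta^2),\qquad\text{where }\ \alpha^2=\lambda_k-\lambda_j,\quad\beta^2=\lambda_l-\lambda_j .
\]
The points $\pm\alpha,\pm\beta$ have cross-ratio $\big(\frac{\alpha+\beta}{\alpha-\beta}\big)^2$. For $j=2,3,4$, the pair $\{\alpha^2,\beta^2\}$ is, up to a common sign, $\{\lambda,1\}$, $\{1-\lambda,1\}$, $\{\lambda,\lambda-1\}$. So $\YY\cong\EE(\nu_{1j})$ by (a).

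\smallskip
\emph{The lines with four weighted points.}
Suppose that $\bY_H=\PP(2,2,2,2;\mu)$, and put $H'=H+\ZZ\vw$. In each such row of Table \ref{tub} we have $\vw\notin H$ and $2\vw\in H$. Thus $\YY_{H'}\to\YY_H$ is a double cover. By Lemma \ref{kummer} for $H$ and $H'$, its ramification index over a point above $\lambda_j$ is $p_j/e_j$, and it is unramified elsewhere. So it is branched exactly at the four weighted points, and $\EE(\mu)\cong\YY_{H'}$ by (a).

We have just computed $\YY_{H'}$. It is $\EE(-1)$ for the type $(4,4,2)$ and $\EE(\zeta)$ for the type $(6,3,2)$. For the type $(2,2,2,2;\lambda)$ it is $\EE(\nu_{ij})$ if $H=\langle\vx_i-\vx_j\rangle$, and it is $\EE(\lambda)$ if $H=\langle\vx_i-\vx_j,\vx_i-\vx_k\rangle$, since then $H'=t\LL$. By (a), these are the remaining entries of Table \ref{tub}. \qed

\section{Applications}

\subsection{Hyperelliptic curves}
Let $g\ge1$, let $\bp=(2,\dots,2)$ have length $t=g+3$, and let $H$ be generated by the degrees of $\xi=x_2/x_1$ and $\eta=x_3\cdots x_t/x_1^{g+1}$. Every $e_j$ equals $2$, so $\bY$ has no weights. Proposition \ref{explicit} identifies $(\coh\bX)^H$ with the category of coherent sheaves on the smooth projective curve of genus $g$ given by
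\[
\eta^2=\prod_{j=3}^{g+3}(\xi^2-\lambda_j).
\]
This recovers \cite[Proposition 1.3]{DRZ}.

\subsection{The corrected row}\label{correction}
Take $\bX=\PP(2,2,2,2;\lambda)$ with $\lambda=4$, and $H=\langle\vx_1-\vx_2,\vx_3-\vx_4\rangle$. Then $\nu_{12}=9$, which does not lie in $\Gamma(4)=\{4,\frac14,-3,-\frac13,\frac43,\frac34\}$. So $\bY=\EE(9)$ is not isomorphic to $\EE(4)$. A smooth projective curve is determined by its category of coherent sheaves, because its function field is the endomorphism ring of the simple object in the quotient by the sheaves of finite length. Hence $(\coh\bX)^H$ is not equivalent to $\coh\EE(\lambda)$.

In general the curve in the row $(\dagger)$ is $2$-isogenous to $\EE(\lambda)$, through the map $\YY_H\to\YY_{\ZZ\vw}$. The corrected entry agrees with the case $g=1$ of \cite[Proposition 1.3]{DRZ}.

\begin{thebibliography}{99}

\bibitem{BV} N. Borne and A. Vistoli, \emph{Parabolic sheaves on logarithmic schemes}, Adv. Math. \textbf{231} (2012), 1327--1363.

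\bibitem{CC} J. Chen and X.-W. Chen, \emph{Weighted projective lines of tubular type and equivariantization}, J. Algebra \textbf{470} (2017); arXiv:1512.02503.

\bibitem{CCZ} J. Chen, X.-W. Chen and Z. Zhou, \emph{Monadicity theorem and weighted projective lines of tubular type}, Int. Math. Res. Not. (2015); arXiv:1408.0028.

\bibitem{CLRZ} J. Chen, Y. Lin, S. Ruan and H. Zhang, \emph{Admissible homomorphisms and equivariant relations between weighted projective lines}, arXiv:2003.00462.

\bibitem{Da} E. C. Dade, \emph{Group-graded rings and modules}, Math. Z. \textbf{174} (1980), 241--262.

\bibitem{De} M. Demazure, \emph{Anneaux gradu\'es normaux}, in: Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann, 1988, 35--68.

\bibitem{DRZ} Q. Dong, S. Ruan and H. Zhang, \emph{Equivariant approach to weighted projective curves}, arXiv:2104.09086.

\bibitem{El} A. Elagin, \emph{Thick subcategories on weighted projective curves and nilpotent representations of quivers}, arXiv:2407.01207.

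\bibitem{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{GL} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, in: Singularities, representation of algebras, and vector bundles, Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem{La} S. Lang, \emph{Algebra}, revised 3rd ed., Graduate Texts in Math. 211, Springer, 2002.

\bibitem{Le1} H. Lenzing, \emph{Representations of finite dimensional algebras and singularity theory}, in: Trends in ring theory (Miskolc, 1996), CMS Conf. Proc. 22, Amer. Math. Soc., 1998, 71--97.

\bibitem{Le2} H. Lenzing, \emph{Weighted projective lines and Riemann surfaces}, arXiv:1612.02960.

\bibitem{Pa} R. Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

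\bibitem{RV} I. Reiten and M. Van den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. \textbf{15} (2002), 295--366.

\bibitem{Si} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Math. 106, Springer, 2009.

\end{thebibliography}

\end{document}
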